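\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HIT}{\mathrm{HIT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Strongly dense Hitchin representations from doubled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Long, Reid and Wolff
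that a generic Hitchin representation into $\SL_n(\R)$ is strongly dense.
It takes place in an explicit rational family of representations, obtained
by bending the double of a holed sphere. It requires neither the
irreducibility of the representation variety nor the existence of strongly
dense free groups.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of $\SL_n(\R)$ is called \emph{strongly dense} when any two of
its elements either commute or generate a Zariski-dense subgroup of
$\SL_n(\R)$. The notion is due to Breuillard, Green, Guralnick and Tao
\cite{BGGT}, who constructed free groups with this property. Long, Reid and
Wolff \cite{LRW} showed that Hitchin representations provide many surface
groups with the same property, and the purpose of this note is to give a
direct proof of their theorem.

We first fix the terminology. Let $\Gamma=\pi_1(\Sigma_g)$, where $\Sigma_g$
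is the closed orientable surface of genus $g\geqslant 2$. A
\emph{Teichm\"uller representation} is the composite of a discrete faithful
representation $\Gamma\to\SL_2(\R)$ and an irreducible representation
$\SL_2(\R)\to\SL_n(\R)$. Let $\HIT_n$ be any connected component of the real
affine variety $\Hom(\Gamma,\SL_n(\R))$ that contains one; its points are
\emph{Hitchin representations}. A representation is strongly dense if its
image is. A \emph{subvariety} of $\HIT_n$ is its intersection with a
Zariski-closed set, and a subset of $\HIT_n$ is \emph{generic} if it is the
complement of a countable union of proper subvarieties.

\begin{theorem}[Long--Reid--Wolff]\label{thm:main}
For $g\geqslant 2$ and $n\geqslant 3$, the strongly dense representations
form a generic subset of $\HIT_n$.
\end{theorem}

The proof in \cite{LRW} starts from a strongly dense free group supplied by
\cite{BGGT}, and maps $\Gamma$ to it using residual freeness
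\cite{Baumslag}. It then passes to $\HIT_n$ by showing that this set is
Zariski-dense in $\Hom(\Gamma,\SL_n(\C))$, which rests on the
irreducibility theorem of Rapinchuk, Benyash-Krivetz and Chernousov
\cite{RBC}. Breuillard, Guralnick and Larsen \cite{BGL} have since
constructed strongly dense surface groups over large algebraically closed
fields. Jung \cite{Jung} has treated Hitchin representations by means of
Goldman's product formula, for split groups whose Weyl group contains $-1$;
this condition fails for $\SL_n(\R)$ when $n\geqslant 3$.

We use none of these results. Theorem~\ref{thm:main} follows by a standard
argument from the next statement, which we prove by deforming a single
Teichm\"uller representation.

\begin{theorem}\label{thm:pair}
Let $n\geqslant 2$, and let $a,b\in\Gamma$ be elements that do not commute.
Then $\langle\rho(a),\rho(b)\rangle$ is Zariski-dense in $\SL_n(\R)$ for
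some $\rho\in\HIT_n$.
\end{theorem}

The point is that bending a doubled surface gives a family of
representations, defined by one rational formula in every dimension, which
contains a Teichm\"uller representation. The formula respects block sums and
makes sense in a division algebra. These are the two properties of
representations of free groups on which Borel's proof of the dominance of
word maps relies, so his short induction can be run inside the family. It
puts the eigenvalues of one element in general position, and near a
Teichm\"uller representation this is enough for Zariski density.

Apart from textbook material, we quote only Labourie's theorem that every
Hitchin representation is faithful \cite[Theorem~1.5]{Labourie}. It is not
needed for Theorem~\ref{thm:pair}.

\medskip
\noindent\textbf{Attribution.}
The separate ingredients are known. For doubles of Hitchin representations
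see Labourie and McShane \cite{LM}. For twisting by elements of a
centralizer see Goldman \cite{Goldman86} and, in the case of a double,
Baumslag \cite{Baumslag} and Breuillard, Gelander, Souto and Storm
\cite{BGSS}. The proof of Lemma~\ref{lem:borel} is Borel's \cite{Borel},
with the division algebra trick of Deligne and Sullivan \cite{DS}, in the
form given by Larsen \cite{Larsen}. Borel's theorem is also an ingredient of
\cite{BGGT}, and was extended to surface groups by Bou-Rabee and Larsen
\cite{BL}. Our way of generating $\fsl_n$ by two elements goes back to
Kuranishi \cite{Kuranishi}. What we add is the observation that the whole
argument can be carried out in the family \eqref{eq:family} below.

\section{Proofs.}

View $\Sigma_g$ as the double of a sphere $S$ with boundary circles
$\partial_0,\dots,\partial_g$, and let $\tau$ be the involution exchanging
the two halves. Take the base point on $\partial_0$. For
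$1\leqslant i\leqslant g$, join it to $\partial_i$ by an arc $\alpha_i$ in
$S$, in such a way that the loops $x_i=\alpha_i\partial_i\alpha_i^{-1}$
freely generate $\pi_1(S)$ and $x_0=x_1\cdots x_g$ is the loop $\partial_0$.
Put $y_i=\tau(\alpha_i)\alpha_i^{-1}$. Then $\tau(x_i)=y_ix_iy_i^{-1}$, and
van Kampen's theorem gives
\[
\Gamma=\bigl\langle\, x_1,y_1,\dots,x_g,y_g \ \big|\
x_1\cdots x_g=(y_1x_1y_1^{-1})\cdots(y_gx_gy_g^{-1})\,\bigr\rangle .
\]

For $m\geqslant 1$, consider the vector space of tuples
$p=(A_1,\dots,A_g,P_0,\dots,P_g)$, where $A_i\in\M_m(\R)$ and the $P_i$ are
real polynomials of degree less than $m$. Write $A_0=A_1\cdots A_g$, and let
$U_m$ be the nonempty Zariski-open set on which all the $A_i$ and
$P_i(A_i)$ are invertible. For $p\in U_m$, set
\begin{equation}\label{eq:family}
\rho_p(x_i)=A_i,\qquad \rho_p(y_i)=P_0(A_0)\,P_i(A_i)
\qquad(1\leqslant i\leqslant g).
\end{equation}
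Since $P_i(A_i)$ commutes with $A_i$, the right side of the relation is sent
to $P_0(A_0)A_0P_0(A_0)^{-1}=A_0$. So $\rho_p$ is a representation
$\Gamma\to\GL_m(\R)$. The entries of each $\rho_p(\gamma)$ are rational
functions of $p$ without poles on $U_m$. Such a function, unless identically
zero, is nonzero on a dense open subset of $U_m$ in the usual topology.

Let $\iota_m\colon\GL_2(\R)\to\GL_m(\R)$ be the $(m-1)$st symmetric power.
We choose the basis for $\iota_n$ so that $\HIT_n$ contains
$\iota_n\circ\sigma'$ for some discrete faithful
$\sigma'\colon\Gamma\to\SL_2(\R)$.

\begin{lemma}\label{lem:double}
There are a discrete faithful representation
$\sigma\colon\Gamma\to\SL_2(\R)$ with $\iota_n\circ\sigma\in\HIT_n$, and
points $p_m\in U_m$ for all $m\geqslant 2$, such that
$\rho_{p_m}=\iota_m\circ\sigma$.
\end{lemma}

\begin{proof}
Give $S$ a hyperbolic metric with geodesic boundary, and double it. As
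Teichm\"uller space is connected, $\sigma'$ can be deformed to a lift
$\sigma$ of the holonomy of the doubled metric, and then
$\iota_n\circ\sigma\in\HIT_n$.

For $0\leqslant i\leqslant g$, let $r_i$ be the reflection of $\mathbb H^2$
in the axis of $\sigma(x_i)$. Each $r_i$ is a lift of $\tau$. Lift the arcs
$\alpha_i$ from the base point of $\mathbb H^2$. Their common initial point
is fixed by $r_0$, and the end of the $i$th lift is fixed by $r_i$. Hence
$y_i=\tau(\alpha_i)\alpha_i^{-1}$ acts on $\mathbb H^2$ as $r_0r_i$.
Represent $r_i$ by a matrix $R_i\in\GL_2(\R)$ with eigenvalues $1,-1$ and
the same eigenlines as $\sigma(x_i)$. After adjusting the signs of
$R_1,\dots,R_g$, we have $\sigma(y_i)=R_0R_i$.

The matrix $A_i=\iota_m(\sigma(x_i))$ has $m$ distinct real eigenvalues and
commutes with $\iota_m(R_i)$. Therefore $\iota_m(R_i)=P_i(A_i)$ for a real
polynomial $P_i$ of degree less than $m$. These $A_i$ and $P_i$ define
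$p_m$.
\end{proof}

The next lemma uses a classical fact: \emph{for every $m\geqslant 2$, the
algebra $\M_m(\R)$ contains a division algebra $D$ over $\Q$ which spans it
over $\R$, and is therefore dense in it.}\footnote{Take a prime
$q\equiv 1 \pmod{2m}$, the subfield $L$ of degree $m$ of
$\Q(\cos(2\pi/q))$, and a prime $r$ which is a primitive root modulo $q$.
Then $r$ is inert in the cyclic field $L$, so $r^k$ is a norm from $L$ only
if $m$ divides $k$. By Wedderburn's criterion \cite[\S14]{Lam}, the cyclic
algebra $D$ defined by $L$ and $r$ is a division algebra. It is split by
$L\subset\R$, so $D\otimes_\Q\R\cong\M_m(\R)$.}

Let $C_m$ be the affine space of monic real polynomials in $t$ of degree $m$
with constant term $(-1)^m$. If $c\in[\Gamma,\Gamma]$, then $\rho_p(c)$ has
determinant $1$, so its characteristic polynomial lies in $C_m$.

\begin{lemma}\label{lem:borel}
Let $c\neq 1$ belong to $[\Gamma,\Gamma]$, and let $\chi_p$ be the
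characteristic polynomial of $\rho_p(c)$. If $f$ is a nonzero polynomial
function on $C_m$, then $f(\chi_p)$ does not vanish identically on $U_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear since $C_1$ is a point.
For $m\geqslant 2$, the affine function $\ell(\chi)=\chi(1)$ on $C_m$
defines the hyperplane $(t-1)C_{m-1}$. Write $f=\ell^kf_1$, where $f_1$ is
not identically zero on this hyperplane. It is enough to show that neither
of the rational functions $f_1(\chi_p)$ and $\ell(\chi_p)$ is identically
zero.

By induction, $f_1((t-1)\chi_{p'})\neq 0$ for some $p'\in U_{m-1}$. Keep the
polynomials of $p'$, and replace each of its matrices $A_1,\dots,A_g$ by the
block matrix $A_i\oplus(s)$. For all but finitely many $s\in\R$ this gives a
point $p\in U_m$, and $\rho_p$ is the direct sum of $\rho_{p'}$ and a
one-dimensional representation. The latter kills $c$, so
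$\chi_p=(t-1)\chi_{p'}$ and $f_1(\chi_p)\neq0$.

Next, $\rho_{p_m}(c)\neq I$ by Lemma~\ref{lem:double}. Approximate $p_m$ by
a point $p\in U_m$ with all $A_i\in D$ and all $P_i\in\Q[t]$, closely enough
that $\rho_p(c)\neq I$. By \eqref{eq:family}, $\rho_p$ takes its values in
$D$. Thus $I-\rho_p(c)$ is a nonzero element of $D$, hence invertible, and
$\ell(\chi_p)=\det(I-\rho_p(c))\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The nontrivial elements of $\sigma(\Gamma)$ are hyperbolic, and by
discreteness two of them either have the same eigenlines or have none in
common. Put $c=[a,b]^2$. Since $\sigma(a)$ and $\sigma(b)$ do not commute,
we can choose $d\in\{a^2,b^2\}$ so that $\sigma(c)$ and $\sigma(d)$ have no
common eigenline. Both matrices have positive eigenvalues.

Let $B\subset U_n$ be an open ball centred at $p_n$. Each $\det\rho_p(\gamma)$
equals $1$ at $p_n$ and does not vanish on $B$, so it is positive on $B$.
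Hence
\[
\hat\rho_p(\gamma)=\bigl(\det\rho_p(\gamma)\bigr)^{-1/n}\rho_p(\gamma)
\qquad(p\in B)
\]
is a continuous family of representations into $\SL_n(\R)$. It passes
through $\iota_n\circ\sigma$, and so lies in $\HIT_n$. Note that
$\hat\rho_p(c)=\rho_p(c)$. We claim that some $p\in B$ has the following
properties.
\begin{enumerate}[(i)]
\item Each of $\hat\rho_p(c)$ and $\hat\rho_p(d)$ has $n$ distinct positive
eigenvalues. Let $X$ and $Y$ be their real logarithms, and let
$\lambda_1>\dots>\lambda_n$ be the eigenvalues of $\hat\rho_p(c)$.
\item In a corresponding eigenbasis of $\hat\rho_p(c)$, all the entries
$Y_{i,i+1}$ and $Y_{i+1,i}$ are nonzero.
\item The ratios $\lambda_i/\lambda_j$, for $i\neq j$, are pairwise
distinct.
\end{enumerate}

Properties (i) and (ii) hold at $p_n$. Indeed, in an eigenbasis of
$\sigma(c)$, both off-diagonal entries of $\log\sigma(d)$ are nonzero. The
derivative of $\iota_n$ sends this matrix to $Y$, which in the associated
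basis of monomials is therefore tridiagonal, with nonzero entries just above
and just below the diagonal. Simple eigenvalues and their eigenlines vary
continuously, so (i) and (ii) hold for all $p$ near $p_n$.

As for (iii), the product of the expressions
$\lambda_i\lambda_l-\lambda_j\lambda_k$, over all $(i,j)\neq(k,l)$ with
$i\neq j$ and $k\neq l$, is symmetric in the eigenvalues. It thus defines a
polynomial function $f$ on $C_n$. This function is nonzero, as one sees by
taking eigenvalues proportional to $n$ distinct primes. By
Lemma~\ref{lem:borel}, there are points $p$ arbitrarily near $p_n$ with
$f(\chi_p)\neq0$, and the claim follows.

Fix such a $p$, and let $\mathfrak h$ be the Lie algebra of the Zariski
closure of $\langle\hat\rho_p(a),\hat\rho_p(b)\rangle$ in $\SL_n(\R)$. A
polynomial evaluated at $\exp(sX)$ is a linear combination of real
exponential functions of $s$, so if it vanishes for all integers $s$, it
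vanishes for all real $s$. Hence $X\in\mathfrak h$, and likewise
$Y\in\mathfrak h$.

In the basis of (ii), $\ad X$ kills the diagonal matrices and multiplies the
elementary matrix $E_{ij}$ by $\log(\lambda_i/\lambda_j)$. For $i\neq j$
these numbers are nonzero and, by (iii), distinct. So a suitable polynomial
in $\ad X$ sends $Y$ to $Y_{ij}E_{ij}$. By (ii), $\mathfrak h$ contains all
the $E_{i,i+1}$ and $E_{i+1,i}$, and these generate $\fsl_n(\R)$. Since
$\SL_n(\R)$ is connected, $\rho=\hat\rho_p$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $a,b\in\Gamma$ that do not commute, let $Z(a,b)$ be the set of
$\rho\in\HIT_n$ for which the operators $\Ad\rho(\gamma)$, with
$\gamma\in\langle a,b\rangle$, do not span $\End(\fsl_n(\R))$. It is defined
by the vanishing of determinants, so it is a subvariety.

Let $\rho\in\HIT_n$, and let $G$ be the Zariski closure of
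$\langle\rho(a),\rho(b)\rangle$. We check that $G=\SL_n(\R)$ if and only if
$\rho\notin Z(a,b)$. The operators above have the same span as $\Ad G$. If
$G=\SL_n(\R)$, this span is $\End(\fsl_n(\R))$ by Burnside's theorem, the
adjoint representation being absolutely irreducible. Conversely, if the span
is everything, then the Lie algebra of $G$, which is invariant under
$\Ad G$, is $0$ or $\fsl_n(\R)$. It is not $0$, because $\rho$ is faithful
and so the algebraic group $G$ is infinite.

By Theorem~\ref{thm:pair}, each $Z(a,b)$ is therefore a proper subvariety of
$\HIT_n$. By faithfulness again, $\rho(a)$ and $\rho(b)$ commute only when
$a$ and $b$ do. So the representations in $\HIT_n$ that are not strongly
dense are exactly those in the union of the countably many $Z(a,b)$.
\end{proof}

\begin{remark}
As is well known, $\HIT_n$ is a connected real-analytic manifold (see
\cite{Hitchin}, or \cite{Goldman84} together with \cite{Labourie}), so a
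generic subset is dense and has full measure. One does not need this to see
that strongly dense Hitchin representations exist. The operators
$\Ad\hat\rho_p(\gamma)=\Ad\rho_p(\gamma)$ are rational in $p$, so the proof
of Theorem~\ref{thm:pair} shows that each $Z(a,b)$ pulls back to a proper
algebraic subset of the ball $B$. Hence $\hat\rho_p$ is strongly dense for
almost every $p\in B$.
\end{remark}

\end{document}
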